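# Mobility edges and localized states of an impurity band from thermoelectric data without a band model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The width $W$ of the conducting part of an impurity band measures how far a Mott-Anderson transition has progressed. It has been extracted from the thermopower by fitting assumed band shapes, and it has been argued that the data of one sample cannot fix both the transport function and the chemical potential. Here we prove that they can, for a bounded rigid spectrum at fixed electron number. For all but countably many fillings, conductivity and thermopower on any temperature interval determine the transport function, the chemical potential and the density of states, localized states included. If the density of states is known, the thermopower alone suffices. For almost every filling, data of accuracy $\varepsilon$ locate the mobility edges to within $[\ln(1/\varepsilon)]^{-2+o(1)}$, and no method can improve the exponent. We also obtain a lower bound on $W$ from two temperatures that does not involve the chemical potential.

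## Introduction

Disorder localizes electrons [1], and in a partly delocalized impurity band (IB) two mobility edges separate the conducting core from localized tails [2]. The thermopower $S$ is a natural probe of these edges, because it measures the mean energy of the carriers relative to the chemical potential $\mu$ [3,4]. The difficulty is that $\mu(T)$ is set by all states, including those that carry no current.

The usual remedy is to assume a shape. Rectangular bands have been used for cuprates [5] and for polarons [6]. Parzer *et al.* [7] described Fe$_{2-x}$V$_{1+x}$Al by two parabolic bands and an IB with power-law edges. They fitted six parameters to $S(T)$ at $x=0.1$, varied only $W$ for larger $x$, and found $W$ to grow from 24 to 240 meV. A good fit, however, does not exclude a different spectrum with a different $W$.

Two studies dispense with a fixed shape. Hirosawa *et al.* [8] reconstructed the transport function from $S(T)$ and the conductivity $\sigma(T)$ with a neural network. They noted that the solution is unique for constant $\mu$, but concluded by counting unknowns that one sample cannot also determine $\mu(T)$. Sato and Mori [9] took $\mu(T)$ as known and showed that $S$ at five temperatures leaves the spectrum and the Lorenz number $L$ undetermined.

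Here, we show that a single sample does determine the spectrum and $\mu(T)$, and we find the optimal resolution of $W$ up to doubly logarithmic factors. The work is theoretical, and no measurements are reanalyzed. Proofs not given in the text are in the Supplemental Material (SM) below.

We set $k_\mathrm{B}=e=1$ and $\beta=1/T$, and write
$$f(z)=\frac1{e^z+1},\qquad w(z)=-f'(z)=\frac{1}{4\cosh^2(z/2)}.$$
A *model* consists of a transport function $\Sigma(E,T)\,dE=A(T)\,dP(E)$, a normalized density of states $dD(E)$, and a filling $0<n<1$. Both $P$ and $D$ are temperature-independent probability measures on a bounded interval $[-R,R]$. Their shapes are arbitrary and may include valence and conduction bands. With $z=\beta E+a$ and $a=-\beta\mu$, the electron number fixes $a(\beta)$ through
$$\int f(z)\,dD=n. \tag{1}$$
Let $Z=\int w(z)\,dP$, and let $\langle\cdot\rangle$ denote the average with weight $w(z)\,dP/Z$. The transport integrals then read
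$$\sigma=A\beta Z,\qquad s\equiv-S=\langle z\rangle,\qquad L=\langle z^2\rangle-s^2. \tag{2}$$

We consider three kinds of data on an arbitrary interval $J=[\beta_1,\beta_2]$ with $0<\beta_1<\beta_2$.

| Case | Measured | Prefactor $A(T)>0$ | $D$ and $n$ |
|---|---|---|---|
| I | $\sigma,\ S$ | $MT^{-\gamma}$ | unknown |
| II | $S,\ L$ | arbitrary | unknown |
| III | $S$ | arbitrary | known |

Case III is the shape-free counterpart of the fit in Ref. [7]. In cases I and II the energy origin is unobservable, and we fix it by $\int E\,dP=0$.

**Theorem 1 (uniqueness).** *In each case there is a countable set of exceptional fillings, all of them algebraic numbers, with the following property. If a model has a non-exceptional filling, any model with the same data on $J$ has the same $P$, $\mu(T)$, $D$ and $n$, and in case I the same $M$ and $\gamma$. In cases II and III, no rational filling other than $1/2$ is exceptional.*

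*At $n=1/2$ and with $A=MT^{-\gamma}$, the three curves $\sigma$, $S$ and $L$ determine $P$ and $\mu(T)$, provided that the centroids of $P$ and $D$ differ.*

The data therefore fix both mobility edges, both critical exponents and the gaps to the host bands. In cases I and II they also fix the localized tails, and hence the fraction of impurity states that conduct. Some restriction on the filling is necessary: at $n=1/2$, symmetric $P$ and $D$ give $S\equiv0$ for every $W$.

The reason for uniqueness is that Eq. (1) makes the data analytic in $\beta$ down to $\beta=0$. There $s$ takes the Heikes value $a_0=\ln[(1-n)/n]$ [10]. As in other high-temperature expansions [11], each power of $\beta$ brings in one new energy moment. We eliminate $\mu$ exactly and obtain a triangular system for these moments. The continuation is only a mathematical device, so the model needs to describe the material only on $J$.

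This also shows where the counting argument of Ref. [8] ceases to apply. For constant $\mu$, the even part of $\Sigma$ about $\mu$ gives $\sigma$, the odd part gives $\sigma S$, and no information is left over. But in a bounded spectrum, constant $\mu$ means $a_0=0$, which is half filling. At generic filling, each curve contains both parts.

To treat noise, we must say how the IB is recognized and exclude edges of arbitrarily small weight. Fix $E_1<E_2$ and positive constants $\Delta,\kappa,\nu,d_0$. We call $P$ *admissible* if two conditions hold:

- $P$ has no weight in $(E_1-\Delta,E_1)$ or in $(E_2,E_2+\Delta)$.
- Its lowest and highest support points $E_c^-$ and $E_c^+$ in $[E_1,E_2]$ satisfy
$$P([E_c^-,E_c^-+d])\ge\kappa d^{\nu+1},\qquad P([E_c^+-d,E_c^+])\ge\kappa d^{\nu+1}\qquad(0<d\le d_0). \tag{3}$$

Then $W=E_c^+-E_c^-$. Here $\nu$ is only an upper bound on the critical exponents, so $\nu=2$ covers the whole range considered in Ref. [7].

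Two models are *$\varepsilon$-close* if those of $\ln\sigma$, $s$ and $L$ that are measured differ by at most $\varepsilon$ throughout $J$. In case I we now take $\gamma$ as given. Put $\ell=\ln(1/\varepsilon)$.

**Theorem 2 (optimal resolution).**

*(a) In each case and for almost every $n$, there are $C,\varepsilon_0>0$ with the following property. If an admissible model of filling $n$ is $\varepsilon$-close to any other admissible model, with $\varepsilon<\varepsilon_0$, then*
$$|E_c^\pm-\tilde E_c^\pm|\le C\,\frac{(\ln\ell)^4}{\ell^{2}}. \tag{4}$$
*The constants depend only on $n$, $J$, $R$ and the admissibility parameters.*

*(b) Let an admissible model of any filling have an IB profile proportional to $(1-t^2)^\nu$, where $t\in[-1,1]$ is the rescaled energy, with edges inside $(E_1,E_2)$. For all small $\varepsilon$ there is a second model with the same $D$, $n$, $A$ and host bands, which is $\varepsilon$-close in all of $\sigma$, $S$ and $L$, and has*
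$$\tilde W\ge W+c/\ell^{2}. \tag{5}$$
*Here $c>0$ is independent of $\varepsilon$. The second IB lies between $\tfrac12$ and $\tfrac32$ times a profile of the same form, so it is admissible if $\kappa$ is small enough.*

Any admissible model that fits the data thus converges to the true $W$ at the rate (4). By Eq. (5), no analysis can guarantee a better exponent. Ignorance of $\mu(T)$ costs at most the factor $(\ln\ell)^4$. Conversely, an error bar on $W$ that shrinks like a power of the noise must come from an assumed band shape.

The leading information about the width can be read off without any inversion. Suppose that only the IB conducts, so that $P$ lies in an interval of length $W$, and that $A=M$ is constant. Define the measurable quantity
$$Y(T)=4T\sigma\cosh^2(s/2).$$
Since $1/w=2+2\cosh z$ and $\langle1/w\rangle=1/Z$, we have the exact sum rule
$$\frac{M}{Y}=\frac{1+\langle\cosh z\rangle}{1+\cosh s}. \tag{6}$$

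**Theorem 3 (two temperatures).** *For any $T_1$ and $T_2$, and any values of $\mu$ at these temperatures,*
$$G\!\left(\frac{W}{2T_1}\right)\ge1+\left(1+\frac1{\cosh s(T_1)}\right)\left(\frac{Y(T_2)}{Y(T_1)}-1\right), \tag{7}$$
*where $G(h)=(\sinh h/h)\,e^{h\coth h-1}$ is increasing.*

*Proof.* Jensen's inequality in Eq. (6) gives $Y(T_2)\le M$. At $T_1$, the variable $y=z-s$ has zero mean and lies in an interval $[y_0-h,y_0+h]$ with $h=W/2T_1$. Bounding $e^y$ by its chord gives
$$\langle e^y\rangle\le e^{y_0}\left(\cosh h-y_0\frac{\sinh h}{h}\right).$$
The right side is largest at $y_0=h\coth h-1$, where it equals $G(h)$, which is Specht's ratio [12]. The same bound holds for $-y$, so $\langle\cosh z\rangle\le G(h)\cosh s$. Inserting this and $M\ge Y(T_2)$ into Eq. (6) gives Eq. (7). ∎

For $W\lesssim T$, the weight $w$ is constant across the band up to a factor $1+O(W/T)$. Expanding $\cosh z$ about $s$ in Eq. (6) then gives, uniformly in $\mu$,
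$$\ln Y=\ln M-\frac{1+\tanh^2(s/2)}{4T^2}\,m_2+O\!\left(\frac{W^3}{T^3}\right), \tag{8}$$
where $m_2$ is the variance of $P$. A plot of $\ln Y$ against $[1+\tanh^2(s/2)]/4T^2$ therefore has initial slope $-m_2$.

Two equal peaks at the band edges have $m_2=W^2/4$. They saturate Eq. (7) to leading order in $W/T_1$ as $T_2\to\infty$. For the profile $(1-t^2)^\nu$ one has instead $W=2\sqrt{(2\nu+3)m_2}$. At fixed $m_2$, varying $\nu$ from 0.5 to 2 changes $W$ by a factor $\sqrt{7/4}\approx1.3$. Only the higher moments remove this ambiguity.

These results require a rigid spectrum and a single prefactor $A(T)$ common to all bands. Hopping, phonon drag and temperature-dependent correlation effects are not included. If the IB is analyzed alone, such effects and the thermally activated host carriers must be counted in $\varepsilon$. The constants in Theorem 2 have not been evaluated and may be large, so Eqs. (7) and (8) are the results that can be applied directly to data.

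In conclusion, the thermoelectric mapping of impurity bands does not need an assumed band shape. At generic filling, two transport curves of one sample determine the mobility edges, the chemical potential and the localized spectrum. The attainable resolution of the edges scales as the inverse square of $\ln(1/\varepsilon)$, up to doubly logarithmic factors.

## Supplemental Material

Tildes refer to the second model. The constants $c,C>0$ may change from line to line.

### S1. Continuation to $\beta=0$

For real $\beta\in[0,\beta_2]$, Eq. (1) has a unique solution. It satisfies $|a-a_0|\le\beta R$, and Eq. (2) gives $|s-a|\le\beta R$. Hence $|\tilde a_0-a_0|\le4\beta_2R+\varepsilon$, and the bounds below hold uniformly for both models.

The left side of Eq. (1) is holomorphic and bounded for $R|\mathrm{Im}\,\beta|+|\mathrm{Im}\,a|<1$. On the real solution curve, both the modulus of its $a$-derivative and $Z$ are at least $w(|a_0|+2\beta_2R)$. By the implicit function theorem, $a$, $Z$, $1/Z$, $s$ and $L$ extend holomorphically, with uniform bounds, to a fixed complex neighborhood $U$ of $[0,\beta_2]$. At $\beta=0$,
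$$a=s=a_0,\qquad Z=w(a_0),\qquad L=0.$$

By the two-constants theorem [13], a function that is holomorphic and bounded by $C$ on $U$, and is $O(\varepsilon)$ on $J$, is $O(\varepsilon^\theta)$ on a fixed disk $|\beta|\le\beta_0$. Here $\theta>0$ depends only on the geometry. Put $\eta=\varepsilon^\theta$, with $\eta=0$ for exact data.

On this disk $s-\tilde s=O(\eta)$, and in particular $a_0-\tilde a_0=O(\eta)$. In case II we also have $L-\tilde L=O(\eta)$.

In case I, exact data give $M\beta^\gamma Z=\tilde M\beta^{\tilde\gamma}\tilde Z$ on $(0,\beta_2]$, and $\beta\to0$ forces $\gamma=\tilde\gamma$. For exact or noisy data, $\tilde M/M$ is bounded and $Z-(\tilde M/M)\tilde Z=O(\eta)$ on the disk. Setting $\beta=0$ gives $\tilde M/M=1+O(\eta)$, so $Z-\tilde Z=O(\eta)$.

### S2. The triangular system and generic uniqueness

Using $s$, $Z$ and $L$ of the first model, define
$$g_1(z)=(z-s)w(z),\qquad g_2(z)=\begin{cases}w(z)-Z&\text{(I)},\\ [(z-s)^2-L]\,w(z)&\text{(II)}.\end{cases}$$
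Then $\int g_i(\beta E+a)\,dP=0$. The corresponding integrals $r_i=\int g_i(\beta E+\tilde a)\,d\tilde P$ for the second model are
$$r_1=\tilde Z(\tilde s-s),\qquad r_2=\begin{cases}\tilde Z-Z&\text{(I)},\\ \tilde Z\,[\tilde L-L+(\tilde s-s)^2]&\text{(II)}.\end{cases}$$
All of these are $O(\eta)$ by Sec. S1.

Put $\delta=P-\tilde P$ and $b=a-\tilde a$. Subtraction gives the exact identities
$$\int g_i(\beta E+a)\,d\delta+bH_i=-r_i,\qquad H_i=\iint_0^1g_i'(\beta E+\tilde a+vb)\,dv\,d\tilde P. \tag{S1}$$
At $\beta=0$ we have $H_1=w(a_0)+O(\eta)$. After reducing $\beta_0$, it follows that $|H_1|\ge c$ on the disk.

Let $\tau=\tanh(a_0/2)=1-2n$. At $\beta=0$, the ratio $H_2/H_1$ equals $w'(a_0)/w(a_0)=-\tau$ in case I and $0$ in case II, up to $O(\eta)$. Let $\Gamma(\beta)$ be $H_2/H_1$ shifted by the $O(\eta)$ constant that makes these values exact. Eliminating $b$ from Eq. (S1) gives
$$\int\Phi(\beta E,\beta)\,d\delta(E)=r(\beta)=O(\eta),\qquad\Phi(u,\beta)=g_2(a+u)-\Gamma\,g_1(a+u). \tag{S2}$$
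In case III we have $b=0$, and Eq. (S2) holds with $\Phi=g_1(a+u)$.

Write $\Phi=\sum\Phi_{jl}u^j\beta^l$, $\varphi_k=\Phi_{k0}$ and $\delta_k=\int E^k\,d\delta$. The coefficient of $\beta^k$ in Eq. (S2) is
$$\varphi_k\delta_k+\sum_{j<k}\Phi_{j,k-j}\,\delta_j=r^{(k)}(0)/k!. \tag{S3}$$
With $w_k=w^{(k)}(a_0)/k!$, the diagonal entries are
$$\varphi_k=\begin{cases}w_k+\tau w_{k-1}&(\text{I},\ k\ge2),\\ w_{k-2}&(\text{II},\ k\ge2),\\ w_{k-1}&(\text{III},\ k\ge1).\end{cases} \tag{S4}$$
The moments of order below these ranges agree by normalization and by the choice of origin.

Call $n$ exceptional if some $w_k$ with $k\ge0$, or some $\varphi_k$ in Eq. (S4), vanishes. Because $f'=f^2-f$, each $w_k$ is a polynomial in $n$ with rational coefficients and leading term $-(k+1)n^{k+2}$. In case I, $\varphi_k$ therefore has leading term $(k-1)n^{k+2}$. None of these polynomials vanishes identically, so the exceptional fillings are algebraic and form a countable set.

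Moreover, with $y=(1-n)/n$,
$$k!\,w_k=\frac{y\,\mathcal A_{k+1}(-y)}{(1+y)^{k+2}}.$$
Here $\mathcal A_{k+1}$ is the Eulerian polynomial, whose coefficients are integers with first and last equal to 1. By the rational root theorem, $w_k$ can vanish at a positive rational $y$ only if $y=1$. This proves the claim about rational fillings in cases II and III.

For exact data and non-exceptional $n$, Eq. (S3) gives $\delta_k=0$ for all $k$ by induction. Moments determine a measure on a bounded interval, so $P=\tilde P$. Equation (S1) then gives $b=0$ near $\beta=0$, and hence for all $\beta>0$ by analyticity. Thus $\mu=\tilde\mu$ and $n=\tilde n$.

Finally, Eq. (1) gives $\int f(\beta E+a)\,d(D-\tilde D)=0$. This has the form (S2) with $\Phi=f(a+u)$, whose diagonal entries are $-w_{k-1}/k\ne0$. Hence $D=\tilde D$. ∎

### S3. Half filling

At $n=1/2$, the identity $f(-z)=1-f(z)$ makes $a$ odd in $\beta$. Both $a$ and $s$ equal $a_1\beta+O(\beta^3)$, where $a_1=-\int E\,dD$ is nonzero by hypothesis. Equal data imply $\tilde n=1/2$ and $b=O(\beta^3)$.

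Since $\tilde P$ has zero mean, $H_i=g_i'(a)+O(\beta^2)$. Up to $O(\beta^2)$, this gives $\Gamma=-a_1\beta/2$ in case I and $\Gamma=0$ in case II. To the same order, the two kernels are
$$\Phi^{\rm I}=w(u)-\tfrac14+a_1\beta\left[w'(u)+\tfrac12uw(u)\right],\qquad\Phi^{\rm II}=u^2\left[w(u)+a_1\beta w'(u)\right].$$
Both satisfy Eq. (S2) with $r=0$. We have $\delta_0=\delta_1=0$, and $w_2=-1/16$ gives $\delta_2=0$.

Suppose that $\delta_j=0$ for $j\le2k-2$, where $k\ge2$. The coefficients of $\beta^{2k}$ give
$$w_{2k}\delta_{2k}+a_1\left(2k\,w_{2k}+\tfrac12w_{2k-2}\right)\delta_{2k-1}=0,$$
$$w_{2k-2}\left[\delta_{2k}+(2k-2)a_1\delta_{2k-1}\right]=0.$$

The partial-fraction expansion
$$w(z)=-\sum_{j\ \rm odd}(z-i\pi j)^{-2} \tag{S5}$$
shows that at $a_0=0$
$$|w_{2k}|=2(2k+1)\sum_{j=1,3,\dots}(\pi j)^{-2k-2}\neq0.$$
Eliminating $\delta_{2k}$ therefore leaves $a_1(4w_{2k}+w_{2k-2})\,\delta_{2k-1}=0$. The bracket is nonzero because
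$$\left|\frac{w_{2k}}{w_{2k-2}}\right|\le\frac{2k+1}{(2k-1)\pi^2}\le\frac5{3\pi^2}<\frac14 .$$
Hence $\delta_{2k-1}=\delta_{2k}=0$. By induction $P=\tilde P$, and Eq. (S1) gives $\mu=\tilde\mu$. This completes the proof of Theorem 1. ∎

### S4. Proof of Theorem 2(a)

*Diagonal entries.* Write $a_0+i\pi=\varrho e^{i\vartheta}$ with $0<\vartheta<\pi$. The two nearest poles in Eq. (S5) give
$$w_k=2(-1)^{k+1}(k+1)\varrho^{-k-2}\left[\cos((k+2)\vartheta)+O(e^{-ck})\right],$$
locally uniformly in $\vartheta$. For $\varphi_k$ in case I, the cosine is replaced by
$$\mathrm{Re}\left[e^{i(k+1)\vartheta}B_k\right],\qquad B_k=e^{i\vartheta}-\frac{k}{k+1}\tau\varrho .$$
We have $|B_k|\ge\sin\vartheta$, and $\partial_\vartheta\arg B_k$ is locally bounded, uniformly in $k$.

In every case, the oscillating factor is thus an amplitude bounded below times a cosine whose phase has derivative $k+O(1)$. On a compact interval of $\vartheta$, this cosine is below $k^{-2}$ in modulus only on a set of measure $O(k^{-2})$. By the Borel-Cantelli lemma, almost every $\vartheta$ lies in only finitely many of these sets. Removing also the exceptional fillings, we obtain for almost every $n$
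$$|\varphi_k|\ge c\,k^{-1}\varrho^{-k} \tag{S6}$$
for all $k$ in Eq. (S4).

*Off-diagonal entries.* Take $|u|\le\varrho(1-1/2k)$ and $|\beta|\le c/k$, with $c$ small enough that $|a-a_0|\le\varrho/4k$. Then $a+u$ stays at distance at least $\varrho/4k$ from the double poles of $w$, so $|\Phi|\le Ck^2$. Cauchy's estimates give
$$|\Phi_{jl}|\le Ck^2\varrho^{-j}(Ck)^l\quad(j\le k),\qquad|r^{(k)}(0)/k!|\le\eta\,C^{k+1}.$$

*Moments.* Put $X_k=|\delta_k|\varrho^{-k}$. Equations (S3) and (S6) give
$$X_k\le Ck\Big[\eta\,C^k+k^2\sum_{j<k}(Ck)^{k-j}X_j\Big].$$
Suppose that $X_j\le\eta(Kj)^{4j}$ for $1\le j<k$, with $K$ large. Comparison with a geometric series bounds the sum by $2Ck\,\eta\,(Kk)^{4k-4}$. Hence $X_k\le\eta(Kk)^{4k}$ once $K$ is large compared with $C$. Absorbing $\varrho$ into $K$, we obtain
$$|\delta_k|\le\varepsilon^\theta(Kk)^{4k}. \tag{S7}$$

*Edges.* We use Chebyshev amplification, as in the analysis of the Lanczos method [14]. Enlarge $R$ if necessary so that $[-R,R]$ contains both gaps. Suppose that $E_c^+-\tilde E_c^+\ge2d$ with $0<d\le d_0$, and set
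$$q(E)=1+\frac{(E-\tilde E_c^+)(E_2+\Delta-E)}{2R^2},\qquad\Pi(E)=\mathcal T_m(q(E))^2,$$
where $\mathcal T_m$ is the Chebyshev polynomial of degree $m$.

On the support of $\tilde P$ we have $|q|\le1$, so $\int\Pi\,d\tilde P\le1$. On $[E_c^+-d,E_c^+]$ we have $q\ge1+d\Delta/2R^2$. Since $\Pi\ge0$ everywhere, Eq. (3) gives
$$\int\Pi\,dP\ge\tfrac14\kappa\,d^{\nu+1}e^{cm\sqrt d}.$$

The polynomial $\Pi$ has degree $4m$, and the moduli of its coefficients sum to at most $C^m$. Choose $m=\lfloor c'\ell/\ln\ell\rfloor$ with $c'$ small. By Eq. (S7),
$$\Big|\int\Pi\,d\delta\Big|\le C^m\varepsilon^\theta(4Km)^{16m}\le1 .$$
Therefore $\kappa\,d^{\nu+1}e^{cm\sqrt d}\le8$, which forces $d\le C(\ln m/m)^2$.

Take $d=\min\{d_0,(E_c^+-\tilde E_c^+)/2\}$. For small $\varepsilon$ the minimum cannot be $d_0$, and the bound (4) follows for this difference. Exchanging $P$ and $\tilde P$ in this last step, and reflecting the energy axis, gives the other three inequalities. ∎

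### S5. Proof of Theorem 2(b)

Let $p(t)\propto(1-t^2)^\nu$ be normalized on $[-1,1]$ and zero outside. We use the Markov inequality for doubling weights [15], which includes this weight: every polynomial $Q$ of degree at most $N$ satisfies
$$\int|Q'|\,p\,dt\le C_\nu N^2\int|Q|\,p\,dt .$$

Put $\chi=1-c_1/N^2$. Scale the energy about the center of the IB so that the given IB has normalized density $p(t/\chi)/\chi$. On polynomials of degree at most $N$, define
$$\Lambda(Q)=\int[Q(\chi t)-Q(t)]\,p(t)\,dt .$$
Because $p(t/v)\le p(t)$ for $0<v\le1$,
$$|\Lambda(Q)|\le\int_\chi^1dv\int|Q'(vt)|\,p(t)\,dt\le\frac{1-\chi}{\chi}\int|Q'|\,p\,dt\le\frac12\int|Q|\,p\,dt .$$
The last step holds for a small constant $c_1$ depending only on $\nu$.

By the Hahn-Banach theorem in $L^1(p\,dt)$, there is a real function $\psi$ with $|\psi|\le\frac12$ and $\Lambda(Q)=\int Q\psi p\,dt$. The density $(1+\psi)p$ therefore has the same moments as the given IB up to order $N$, including its weight and centroid. Use it as the IB of the second model and leave everything else unchanged. Then
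$$\tilde W=W/\chi\ge W(1+c_1/N^2),$$
and the new edges lie inside $(E_1,E_2)$ for large $N$.

Both models have the same $\mu(T)$. The kernels $z^jw(z)$, $j=0,1,2$, are holomorphic and bounded on a fixed complex neighborhood of $[E_1,E_2]$, uniformly for $\beta\in J$. By Bernstein's theorem, polynomials of degree $N$ in $E$ approximate them on this interval to within $Ce^{-cN}$. Since the moments agree and $Z\ge c$, the values of $\ln\sigma$, $s$ and $L$ differ by at most $Ce^{-cN}$. Choosing $N=\lceil C\ell\rceil$ makes the models $\varepsilon$-close and gives Eq. (5). ∎
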